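\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Der}{Der}

\title{A Dichotomy for Compact Representations of Semialgebraic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{biclique cover} of a graph is a family of complete bipartite subgraphs that together contain all its edges. Its \textit{size} is the sum of their numbers of vertices. Cardinal and Yuditsky showed that semilinear graphs have covers of size $O(n\polylog n)$, whereas unit disk graphs may need size $\Omega(n^{4/3})$.

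We prove that nothing lies between these two cases. For every semialgebraic adjacency relation, the graphs it defines on points in general position either are all semilinear of bounded complexity, or include all incidence graphs of points and upper halfplanes. The worst-case size of a cover is thus either $O(n\polylog n)$ or $\Omega(n^{4/3})$.

The alternative is decided by one integer $r$, the rank of a mixed Hessian along the boundary of the relation. This integer also controls the exponent, which lies between $2-2/(r+2)$ and $2-1/(r+1)$, whatever the dimension and the degree of the relation.

Finally, we show that incidence graphs of points and halfspaces in $\R^d$ may need covers of size $\Omega(n^{2d/(d+1)}/\log^3 n)$. This exponent is optimal, and it is also the exact exponent for unit ball graphs in every dimension $d\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

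A \defn{biclique} of a graph is a complete bipartite subgraph. A \defn{biclique cover} is a family of bicliques such that every edge belongs to at least one of them, and its \defn{size} is the sum of their numbers of vertices. A small cover is a compressed description of the graph, on which shortest paths and matchings can be computed directly~\cite{FM95}.

In most geometric graphs the vertices are given by a few real parameters, and adjacency is decided by a fixed system of polynomial inequalities. When these inequalities are linear, Cardinal and Yuditsky~\cite{CY25} obtain covers of near-linear size. They also show that a single quadratic inequality can force size $\Omega(n^{4/3})$.

The degree cannot be the real criterion, however. The inequality $x_1^3+x_2^5<y_1y_2$ only compares a number attached to $x$ with a number attached to $y$, and so it defines very simple graphs. We identify the criterion, and show that it separates the two behaviors exactly.

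\subsection{Our results}

Let $E\subseteq\R^p\times\R^q$ be a semialgebraic set, which we call a \defn{relation}. For finite sets $A\subset\R^p$ and $B\subset\R^q$, let $E[A,B]$ be the bigraph whose edges are the pairs of $A\times B$ that lie in $E$. A pair is \defn{stable} if it is not on the topological boundary of $E$. The sets $A,B$ are in \defn{general position} if all pairs of $A\times B$ are stable.

Let $\G(E)$ be the class of the bigraphs $E[A,B]$ with $A,B$ in general position. Let $s_E(n)$ be the least $s$ such that all of them with $|A|,|B|\le n$ have a biclique cover of size at most $s$. Implied constants may depend on $E$. We work with bigraphs for convenience, and transfer the results to graphs in Section~\ref{sec:applications}.

A class is \defn{semilinear} if there is a constant $t$ with the following property. The vertices of each member can be mapped to points of a Euclidean space so that adjacency is a Boolean function of the signs of $t$ affine functions of the two points.

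Suppose that near a boundary point the relation is given by $f(x,y)>0$. We restrict the bilinear form with matrix $(\partial^2f/\partial x_i\partial y_j)$ to the vectors orthogonal to the $x$-gradient and to the $y$-gradient of $f$, respectively. The \defn{curvature rank} $r(E)$ is the largest rank obtained in this way. Section~\ref{sec:curvature} gives the precise definition. Our main result is the following.

\begin{theorem}\label{thm:main}
For every semialgebraic relation $E$, the following are equivalent:
\begin{enumerate}
\item $r(E)=0$;
\item the class $\G(E)$ is semilinear;
\item $s_E(n)=O(n\polylog n)$;
\item $s_E(n)=o(n^{4/3})$;
\item some incidence graph of points and upper halfplanes is not in $\G(E)$.
\end{enumerate}
If they fail, then $s_E(n)=\Omega(n^{4/3})$.
\end{theorem}

In general position, then, semilinearity is the only reason for a semialgebraic class to have near-linear covers, and halfplanes are the only obstruction. Many classes, such as disk graphs and intersection graphs of translates of a convex body, can always be represented in general position. For the sign of an irreducible polynomial that takes both signs, the dichotomy holds for arbitrary point sets (Corollary~\ref{cor:polynomial}).

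Our second result shows that the curvature rank governs the exponent.

\begin{theorem}\label{thm:exponent}
If $r=r(E)\ge1$, then for every $\varepsilon>0$,
\[
\Omega\!\left(n^{2-\frac2{r+2}}/\log^3n\right)\ \le\ s_E(n)\ \le\ O\!\left(n^{2-\frac1{r+1}+\varepsilon}\right).
\]
\end{theorem}

The saving over the trivial exponent $2$ is therefore determined within a factor of two by $r$ alone. If $p=q=r+1$, the lower bound matches the upper bound of Do recalled below, and the exponent is exactly $2-2/(r+2)$. In the other cases we do not close the gap.

The lower bound comes from our third result. Its planar case was known, without the logarithms~\cite{E96,CY25}.

\begin{theorem}\label{thm:halfspaces}
For every fixed $d\ge2$, there are incidence graphs of at most $n$ points and at most $n$ upper halfspaces in $\R^d$ all of whose biclique covers have size $\Omega(n^{2d/(d+1)}/\log^3n)$.
\end{theorem}

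We deduce that the exponent for unit ball graphs in $\R^d$ is exactly $2d/(d+1)$, and that translates of a semialgebraic convex body have near-linear covers if and only if the body is a polytope. We also give a negative answer to a question of~\cite{CY25} on ordered graphs.

\subsection{Background}

\subsubsection{Covers of semialgebraic graphs}

We use the following two results. The lower bound in the first is based on an argument of Erickson~\cite{E96}.

\begin{theorem}[Cardinal and Yuditsky~\cite{CY25}]\label{thm:CY}
The $n$-vertex graphs of a semilinear class have biclique covers of size $O(n\polylog n)$. There are incidence graphs of $n$ points and $n$ closed upper halfplanes all of whose biclique covers have size $\Omega(n^{4/3})$.
\end{theorem}

\begin{theorem}[Do~\cite{Do19}, see also~\cite{AAEKS}]\label{thm:Do}
For a fixed semialgebraic relation on $\R^d\times\R^d$ and any $\varepsilon>0$, the graph defined on any $n$ points has a biclique cover of size $O(n^{2d/(d+1)+\varepsilon})$.
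\end{theorem}

Cardinal, McCarty, and Yuditsky~\cite{CMY26} give nearly tight bounds for the wider family of graphs of polynomial neighborhood complexity. For intersection graphs of algebraic arcs in the plane, Chan, Cheng, and Zheng~\cite{CCZ24} obtain covers of size $O(n^{3/2+\varepsilon})$, regardless of the number of parameters of an arc. This rests on lifting plane curves to three dimensions, as in Ellenberg, Solymosi, and Zahl~\cite{ESZ16} and Sharir and Zahl~\cite{SZ17}. Our Lemma~\ref{lem:lift} constructs such a lifting for an arbitrary relation. We combine it with the following theorem, whose form for multisets of semialgebraic sets is stated in~\cite{AAEZ}.

\begin{theorem}[Guth~\cite{Guth15}]\label{thm:Guth}
Given $n$ semialgebraic sets in $\R^k$ of dimension at most $j$ and of bounded complexity, and an integer $D\ge1$, there is a nonzero polynomial $P$ of degree at most $D$ such that each of the $O(D^k)$ connected components of $\{P\ne0\}$ meets $O(n/D^{k-j})$ of the sets.
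\end{theorem}

\subsubsection{Lower bounds and range searching}

Chazelle~\cite{Ch97} proved a lower bound with exponent $2d/(d+1)$ for off-line simplex range searching in the semigroup model. Our argument needs halfspaces, since these are the ranges that appear inside every curved relation. They are harder to handle, because their incidence graphs contain very large bicliques.

The bounds of Br\"onnimann, Chazelle, and Pach~\cite{BCP93} and of Arya, Mount, and Xia~\cite{AMX12} for halfspaces concern on-line queries. They charge one unit for each stored subset, and do not yield Theorem~\ref{thm:halfspaces}. Our proof uses finite differences, as in the discrepancy bounds of Chazelle, Matou\v{s}ek, and Sharir~\cite{CMS95}, and a union bound over short fingerprints, in the spirit of Kleitman and Winston~\cite{KW82}.

\subsubsection{Linearity and curvature}

The closest earlier dichotomy is due to Basit, Chernikov, Starchenko, Tao, and Tran~\cite{BCSTT21}. They show that if a semialgebraic set $X$ is not semilinear, then \emph{some} relation definable in $(\R,<,+,X)$ violates their almost linear bound for Zarankiewicz's problem. See Chernikov and Starchenko~\cite{CS26} and Walsberg~\cite{W26} for recent work in this direction. That dichotomy classifies structures, and does not say whether a given relation has small covers, as the example $x_1^3+x_2^5<y_1y_2$ shows.

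The bilinear form that we use is familiar in harmonic analysis. Its nondegeneracy is the rotational curvature condition of Phong and Stein~\cite{PS86}.

\subsection{Plan of the paper}

Section~\ref{sec:curvature} defines the curvature rank and proves two structural lemmas. Section~\ref{sec:flat} shows that relations of rank zero are semilinear. Section~\ref{sec:upper} proves the upper bound of Theorem~\ref{thm:exponent}. Section~\ref{sec:lower} contains the lower bounds, completes the proofs of the three theorems, and gives the applications.

\section{Walls and curvature}\label{sec:curvature}

We use standard facts of real algebraic geometry~\cite{BCR98}: quantifier elimination, cylindrical decomposition, and piecewise continuity of semialgebraic maps. We also use that two coprime polynomials have a common zero set of codimension at least two, and that removing such a set from a connected open set leaves it connected. We write $Z(f)$ for the real zero set of $f$, $f_x$ and $f_y$ for its partial gradients, and $f_{xy}$ for its $p\times q$ matrix of mixed second derivatives.

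Fix a finite set $\mathcal F$ of pairwise coprime irreducible polynomials whose signs determine membership in $E$. A \defn{wall point} of $f\in\mathcal F$ is a point $z$ such that:
\begin{itemize}
\item $f(z)=0$, $\nabla f(z)\ne0$, and no other member of $\mathcal F$ vanishes at $z$;
\item near $z$, one of the sets $\{f>0\}$ and $\{f<0\}$ lies in $E$, and the other is disjoint from $E$.
\end{itemize}
We call $f$ \defn{essential} if it has a wall point, and \defn{mixed} if it depends on both $x$ and $y$.

The wall points of $f$ form a manifold of dimension $p+q-1$. Consequently,
\begin{equation}\label{eq:dense}
\text{if $f$ does not divide $g$, then the wall points of $f$ with $g\ne0$ are dense among all its wall points.}
\end{equation}

Let $f$ be essential and mixed. At a wall point with $f_x\ne0$ and $f_y\ne0$, the \defn{curvature form} is
\[
(u,v)\mapsto u^{T}f_{xy}\,v,\qquad\text{for } f_x\cdot u=0\text{ and }f_y\cdot v=0.
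\]
Let $\rho(f)$ be its maximum rank. The rank of this form is two less than that of the matrix
\[
\begin{pmatrix}0&f_y^T\\ f_x&f_{xy}\end{pmatrix}.
\]
Applying~\eqref{eq:dense} to the minors shows that $\rho(f)$ is also the rank of the curvature form over the fraction field $F$ of $\R[x,y]/(f)$. We set $\rho(f)=0$ if $f$ is not mixed.

The \defn{curvature rank} $r(E)$ is the maximum of $\rho(f)$ over the essential polynomials, and is zero if there are none. It depends only on $E$, since the essential polynomials define the hypersurfaces along which the interior of $E$ borders the interior of its complement.

\begin{lemma}\label{lem:wall}
Let $X\subseteq\R^p$ and $Y\subseteq\R^q$ be connected open sets. If $X\times Y$ contains no wall point, then its stable pairs are either all in $E$ or all outside $E$.
\end{lemma}

\begin{proof}
Remove from $X\times Y$ the points where two members of $\mathcal F$ vanish, or where one vanishes together with its gradient. These have codimension at least two, so the remaining open set $\Omega$ is connected.

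Let $Z$ be the union of the sets $Z(f)$ for $f\in\mathcal F$. As there are no wall points, every point of $\Omega$ has a neighborhood in which membership in $E$ is constant outside $Z$. Since $Z$ is nowhere dense, this value is a locally constant function on $\Omega$, and hence constant. Every neighborhood of a stable pair of $X\times Y$ meets $\Omega\setminus Z$, so the pair has this same value.
\end{proof}

The next lemma describes a wall as an intersection condition, in a space whose dimension depends only on the rank. In geometric terms, it is an algebraic version of the reduction of a $1$-form to a contact form.

\begin{lemma}\label{lem:lift}
Let $f$ be essential and mixed, and let $\rho=\rho(f)$. There are a polynomial $\delta$ not divisible by $f$ and a rational map $\omega$ to $\R^{2\rho+1}$, regular on $\Gamma=Z(f)\setminus Z(\delta)$, with the following properties.
\begin{enumerate}
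\item[(a)] For all $x$ and $y$, the sets
\[
L_x=\{\omega(x,y'):(x,y')\in\Gamma\}\quad\text{and}\quad M_y=\{\omega(x',y):(x',y)\in\Gamma\}
\]
have dimension at most $\rho$.
\item[(b)] The coordinates of $\omega$ are algebraically independent in $F$. In particular, for every nonzero polynomial $P$, the zero set of $P\circ\omega$ in $\Gamma$ has dimension at most $p+q-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
After renumbering, $f_{x_1}$ and $f_{y_1}$ are nonzero polynomials, and hence nonzero in $F$. Put
\[
\xi=f_x/f_{x_1},\qquad \eta=f_y/f_{y_1},\qquad F_1=\R(x,\xi),\qquad F_2=\R(y,\eta).
\]
We look for many functions that are common to $F_1$ and $F_2$, up to algebraic extension.

\smallskip\noindent\emph{Derivations.}
We identify an $\R$-derivation $\partial$ of $F$ with the vector $(u,v)=(\partial x,\partial y)\in F^p\times F^q$. The only constraint is $f_x\cdot u+f_y\cdot v=0$. Let $H$ be the space of derivations with $\eta\cdot v=0$, or equivalently $\xi\cdot u=0$. Then $H=H_x\oplus H_y$, where $H_x$ consists of the derivations with $v=0$, and $H_y$ of those with $u=0$. Let $K_x\subseteq H_x$ and $K_y\subseteq H_y$ be the left and right kernels of the curvature form. Their dimensions are $p-1-\rho$ and $q-1-\rho$.

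Differentiating $f_y=f_{y_1}\eta$ gives
\begin{equation}\label{eq:eta}
f_{y_1}\,(\partial\eta)\cdot v'=u^Tf_{xy}v'+v^Tf_{yy}v'\qquad\text{whenever }\eta\cdot v'=0.
\end{equation}
Since $\eta_1=1$, we have $\partial\eta=0$ if and only if the left side vanishes for all such $v'$. Hence $K_x$ is exactly the space of derivations that vanish on $F_2$. Symmetrically, $K_y$ is the space of those that vanish on $F_1$. As $\trdeg F=p+q-1$, it follows that
\begin{equation}\label{eq:trdeg}
\trdeg(F/F_2)=p-1-\rho\qquad\text{and}\qquad\trdeg F_1=p+\rho .
\end{equation}

\smallskip\noindent\emph{The space $K_y$ has a basis of derivations that map $F_2$ into itself.}
Consider the alternating form
\[
\sigma(\partial,\partial')=\partial\eta\cdot\partial'y-\partial'\eta\cdot\partial y .
\]
By~\eqref{eq:eta}, on $H$ it equals $(u^Tf_{xy}v'-u'^Tf_{xy}v)/f_{y_1}$. Its radical on $H$ is therefore $K_x\oplus K_y$.

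Both $\sigma$ and the condition $\eta\cdot\partial y=0$ involve only the values of derivations on $F_2$. Let $H_2$ be the $F_2$-space of derivations of $F_2$ satisfying this condition, and let $R$ be the radical of $\sigma$ on $H_2$. In characteristic zero, restriction maps $\Der F$ onto $(\Der F_2)\otimes_{F_2}F$, and its kernel is $K_x$. It thus maps $H$ onto $H_2\otimes F$, and the radical $K_x\oplus K_y$ onto $R\otimes F$. So it is an isomorphism from $K_y$ to $R\otimes F$. The preimage of a basis of $R$ is the required basis.

\smallskip\noindent\emph{Common constants.}
Let $I$ be the ideal of polynomials over $F_2$ that vanish at the tuple $(x,\xi)$. Let $F_0\subseteq F_2$ be the field generated over $\R$ by the coefficients of a reduced Gr\"obner basis of $I$.

Let $Q$ belong to this basis, and let $\partial\in K_y$ map $F_2$ into itself. Since $\partial$ vanishes on $x$ and $\xi$, the polynomial $Q^\partial$ obtained by differentiating the coefficients of $Q$ lies in $I$. As $Q$ is monic and the basis is reduced, no monomial of $Q^\partial$ is a leading monomial of an element of $I$. Hence $Q^\partial=0$. By the previous step, all of $K_y$ vanishes on $F_0$. So does $K_x$, because $F_0\subseteq F_2$.

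The same polynomials form a Gr\"obner basis of the ideal of relations of $(x,\xi)$ over $F_0$. Therefore $\trdeg(F_0(x,\xi)/F_0)=\trdeg(F/F_2)$. Since $F_0(x,\xi)$ contains $F_1$, equation~\eqref{eq:trdeg} gives
\[
\trdeg F_0\ge(p+\rho)-(p-1-\rho)=2\rho+1.
\]
Choose $2\rho+1$ algebraically independent elements of $F_0$ as the coordinates of $\omega$. This gives~(b).

Let $\delta$ be the product of $f_{x_1}f_{y_1}$ and the denominators of $\omega$. The derivations $D_j=\partial/\partial y_j-\eta_j\,\partial/\partial y_1$, for $j\ge2$, form a basis of $H_y$. The matrix $(D_j\omega_i)$ has rank at most $\dim(H_y/K_y)=\rho$ over $F$, and hence at every point of $\Gamma$. For fixed $x$, the set $\{y:(x,y)\in\Gamma\}$ is a manifold of dimension $q-1$, if nonempty, whose tangent spaces are spanned by the $D_j$. Its image $L_x$ thus has dimension at most $\rho$. The argument for $M_y$ is the same, using $H_x$ and $K_x$.
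\end{proof}

The complexity of $L_x$ and $M_y$ is bounded independently of $x$ and $y$, by quantifier elimination. Note also that $\omega(x,y)\in L_x\cap M_y$ for every $(x,y)\in\Gamma$.

\section{Semilinear graphs}\label{sec:flat}

When the rank is zero, Lemma~\ref{lem:lift} places all walls inside hypersurfaces of the form $g(x)=h(y)$. This does not yet make the relation semilinear, since the set on which the differences $g(x)-h(y)$ have prescribed signs can be disconnected. We show that its components can be told apart by conditions on $x$ alone and on $y$ alone. The proof is a deletion and restriction argument, like that of Varchenko and Gelfand~\cite{VG87} for hyperplane arrangements. The base space $T$ is needed for the induction.

\begin{lemma}\label{lem:heaviside}
Let $X,Y,T$ be semialgebraic sets. Let $\pi:X\to T$, $\pi':Y\to T$, $g_i:X\to\R$, and $h_i:Y\to\R$ be semialgebraic maps, for $1\le i\le m$. Put
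\[
W=\{(x,y):\pi(x)=\pi'(y)\},\qquad W_i=\{(x,y)\in W:g_i(x)=h_i(y)\}.
\]
Let $\chi:W\setminus\bigcup_iW_i\to\mathbb Z$ be semialgebraic and locally constant. Then there are finite semialgebraic partitions of $X$ and $Y$ such that $\chi(x,y)$ depends only on the parts containing $x$ and $y$ and on the signs of the differences $g_i(x)-h_i(y)$.
\end{lemma}

\begin{proof}
At any stage we may partition $X$ and $Y$, treat each pair of parts separately, and take common refinements at the end. In particular, we may assume that all the maps are continuous. We use Hardt's theorem~\cite[Section 9.3]{BCR98}: the target of a continuous semialgebraic map has a finite semialgebraic partition such that over each part $C$, the map is homeomorphic to a projection $C\times X_0\to C$.

We proceed by induction on $m$. For $m=0$, apply Hardt's theorem to $\pi$ and $\pi'$ and pass to connected components. Either $W$ is empty, or $X\cong C\times X_0$ and $Y\cong C\times Y_0$ with $C,X_0,Y_0$ connected. In the latter case $W\cong C\times X_0\times Y_0$ is connected, and $\chi$ is constant.

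Let $m\ge1$. Apply Hardt's theorem to $(\pi,g_m)$ and $(\pi',h_m)$, and refine the two partitions of $T\times\R$ by one cylindrical decomposition. We may then assume that $X\cong C\times X_0$ and $Y\cong C'\times Y_0$, where $C$ and $C'$ are cells and the two maps are the projections. If $C\ne C'$, then $W_m$ is empty and the induction hypothesis applies. If $C=C'$ is the graph of a function, then $W_m=W$ and there is nothing to prove.

Otherwise $C=C'$ is a band over a cell of $T$, and
\[
W\cong\{(t,s,s'):(t,s)\in C,\ (t,s')\in C\}\times X_0\times Y_0,
\]
where $s=g_m(x)$ and $s'=h_m(y)$. Using $s'-s$ as a coordinate, we identify $W$ with an open subset of $W_m\times\R$.

Let $W^*=W_m\setminus\bigcup_{i<m}W_i$. Each $z\in W^*$ has a neighborhood $U\times(-\varepsilon,\varepsilon)$ that misses $\bigcup_{i<m}W_i$, with $U$ connected and open in $W_m$. So $\chi$ takes a constant value $\chi^+(z)$ on $U\times(0,\varepsilon)$, and a constant value $\chi^-(z)$ on $U\times(-\varepsilon,0)$. The functions $\chi^\pm$ are semialgebraic and locally constant on $W^*$.

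Now $W_m$ is the fiber product of $X$ and $Y$ over $T\times\R$. The induction hypothesis thus applies to the jump $\chi^+-\chi^-$, and yields partitions of $X$ and $Y$. Fix a pair of parts $X',Y'$, and let $W'=W\cap(X'\times Y')$. On $W^*\cap W'$ the jump equals a function $\Phi$ of the signs of the first $m-1$ differences. Give $\Phi$ the value zero on sign patterns that do not occur there. Then $\Phi$ is a locally constant function on $W'\setminus\bigcup_{i<m}W_i$. On this set define
\[
\chi'=\begin{cases}\chi-\Phi&\text{if }g_m<h_m,\\ \chi^-&\text{if }g_m=h_m,\\ \chi&\text{if }g_m>h_m.\end{cases}
\]
Near a point $z\in W^*\cap W'$, all three expressions equal $\chi^-(z)$. Hence $\chi'$ is locally constant. By the induction hypothesis, applied to $X'$ and $Y'$ over $T$, the function $\chi'$ has the required form. So does $\chi$.
\end{proof}

\begin{theorem}\label{thm:flat}
If $r(E)=0$, then $\G(E)$ is semilinear.
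\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lift} to every essential mixed polynomial. The sets $L_x$ and $M_y$ are finite subsets of $\R$ of bounded size.

For each $c\in\R$, the set $\{x:c\in L_x\}$ has empty interior. Indeed, $\omega$ is locally constant on the $(q-1)$-dimensional manifolds $\{y:(x,y)\in\Gamma\}$. If the interior were nonempty, $\omega^{-1}(c)$ would have dimension $p+q-1$, contradicting~(b).

Choose finitely many disjoint open semialgebraic sets with dense union in $\R^p$, such that on each of them:
\begin{itemize}
\item no essential polynomial in $x$ alone vanishes;
\item for every essential mixed polynomial, $|L_x|$ is constant, and the elements of $L_x$ in increasing order are continuous functions of $x$.
\end{itemize}
Do the same in $\R^q$, and fix one such set $X\subseteq\R^p$ and one such set $Y\subseteq\R^q$. List as $(g_i,h_i)$ all pairs consisting of one of these functions on $X$ and one on $Y$ that come from the same polynomial. The sets $W_i=\{g_i(x)=h_i(y)\}$ are closed in $X\times Y$. They are nowhere dense, since no $g_i$ is constant on an open set.

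A point of $X\times Y$ outside $\bigcup_iW_i$ has a neighborhood that is a product of two balls and misses $\bigcup_iW_i$. This neighborhood contains no wall point. Otherwise, by~\eqref{eq:dense}, it would contain a point $(x,y)$ of some $\Gamma$, and $L_x\cap M_y$ would be nonempty. By Lemma~\ref{lem:wall}, the indicator function $\chi$ of the closure of the interior of $E$ is therefore locally constant outside $\bigcup_iW_i$. On stable pairs, $\chi$ is the indicator function of $E$. Apply Lemma~\ref{lem:heaviside} to $\chi$, with $T$ a single point.

Doing this for all $X$ and $Y$ gives finite partitions of $\R^p$ and $\R^q$ and finitely many functions $g_i,h_i$, which we extend by zero outside their domains. Outside a nowhere dense semialgebraic set of pairs, membership in $E$ is determined by the two parts and the signs of the differences $g_i(x)-h_i(y)$.

Given $A,B$ in general position, a small perturbation avoids this exceptional set without changing $E[A,B]$. Map each vertex to the vector listing its side, the index of its part, and its values under the functions $g_i$ or $h_i$. Adjacency is then a Boolean function of a bounded number of linear inequalities.
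\end{proof}

For a polynomial that changes sign, general position can be dropped.

\begin{corollary}\label{cor:polynomial}
Let $f(x,y)$ be an irreducible polynomial that takes both signs. If $\rho(f)=0$, then the bigraphs defined by $f>0$, by $f=0$, or by $f<0$ on arbitrary finite sets form a semilinear class. Otherwise some bigraphs defined by $f>0$ need covers of size $\Omega(n^{4/3})$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:wall}, $f$ is essential for $E=\{f>0\}$, so $r(E)=\rho(f)$. The second statement follows from Lemma~\ref{lem:embed} below and Theorem~\ref{thm:CY}.

Suppose that $\rho(f)=0$. We may assume that $f$ is mixed. A small perturbation into general position does not change the nonzero signs of $f$. By Theorem~\ref{thm:flat}, it therefore suffices to treat the relation $f=0$.

In the proof of Lemma~\ref{lem:lift} we now have $H_x=K_x$ and $H_y=K_y$. So the transcendental element $\omega$ is algebraic over $\R(x)$ and over $\R(y)$. Choose irreducible polynomials $\alpha(x,c)$ and $\beta(y,c)$ with $\alpha(x,\omega)=\beta(y,\omega)=0$ in $F$, and let $m=\deg_c\alpha$. Then $f$ divides their resultant with respect to $c$. Since $\beta$ has no factor in $c$ alone, after homogenizing in $c$ the polynomial $\beta(\cdot,c)$ is nonzero for every $c\in\mathbb P^1(\mathbb C)$.

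For $x$ outside a hypersurface, the resultant is a nonzero scalar multiple of $\prod_{i=1}^m\beta(\cdot,c_i)$, where the $c_i$ are the roots of $\alpha(x,\cdot)$. So $f(x,\cdot)$ divides a product of $m$ polynomials of the form $\beta(\cdot,c)$. By compactness of projective spaces, the same holds for every $x$ with $f(x,\cdot)\not\equiv0$.

Consider the complex divisors of the polynomials $\beta(\cdot,c)$, up to scalars. They form a projective algebraic set $\mathcal C$ of dimension at most one, because multiplication of polynomials is a morphism of projective spaces with finite fibers. Every nonzero $f(x,\cdot)$ is a product of $m$ members of $\mathcal C$. The members vanishing at a given $y$ form a hyperplane section of $\mathcal C$, which is a union of irreducible components and of boundedly many points.

Label the members of $\mathcal C$ by distinct real numbers. For $x$, record whether $f(x,\cdot)\equiv0$, and otherwise the labels of its $m$ factors and the components that contain them. For $y$, record the components and the labels of the points in its section. Then $f(x,y)=0$ is decided by boundedly many equality tests on these records.
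\end{proof}

\section{Relations of bounded rank}\label{sec:upper}

We now prove the upper bound of Theorem~\ref{thm:exponent}. We partition the target spaces of Lemma~\ref{lem:lift}, rather than the parameter spaces $\R^p$ and $\R^q$.

\begin{theorem}\label{thm:upper}
If $r(E)=r$, then $s_E(n)=O(n^{\beta+\varepsilon})$ for every $\varepsilon>0$, where $\beta=2-1/(r+1)$.
\end{theorem}

\begin{proof}
Let $A,B$ be in general position, with at most $n$ points each. After a perturbation, all their coordinates are algebraically independent over $\mathbb Q$. A nonzero polynomial of degree at most $k$ then vanishes at fewer than $\binom{p+k}{p}$ points of $A$. Indeed, the determinant of the matrix of monomials at that many points is a nonzero rational polynomial in their coordinates. The same holds for $B$, with $q$ in place of $p$.

Let $R$ be a large constant. For each essential mixed $f$, let $\rho=\rho(f)$ and $D=\lceil R^{1/(\rho+1)}\rceil$. Apply Theorem~\ref{thm:Guth} in $\R^{2\rho+1}$ to the sets $L_x$ for $x\in A$ and $M_y$ for $y\in B$. We obtain a polynomial $P$, and call the components of $\{P\ne0\}$ \defn{cells}. For a cell $\tau$, put
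\[
X_\tau=\{x\in\R^p:L_x\cap\tau\ne\emptyset\},\qquad Y_\tau=\{y\in\R^q:M_y\cap\tau\ne\emptyset\}.
\]
There is a constant $C$, independent of $R$, such that there are at most $CR^\beta$ cells in total, and $|A\cap X_\tau|,|B\cap Y_\tau|\le Cn/R$ for each of them. We cover each bigraph $E[A\cap X_\tau,B\cap Y_\tau]$ recursively.

It remains to cover the other edges. Let $Q$ be the product of the nonzero polynomials in quantifier-free descriptions of all the sets $X_\tau$, and of the essential polynomials in $x$ alone. Its degree is $O_R(1)$. We call the $O_R(1)$ components of $\{Q\ne0\}$ \defn{regions}. Each region is contained in or disjoint from each $X_\tau$. Define regions in $\R^q$ in the same way. Only $O_R(1)$ points of $A$ and $B$ lie in no region, and we cover their edges by stars.

Consider regions $X\subseteq\R^p$ and $Y\subseteq\R^q$. If $X\times Y$ has no wall point, then by Lemma~\ref{lem:wall} the bigraph $E[A\cap X,B\cap Y]$ is empty or complete. It needs at most one biclique.

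Otherwise $X\times Y$ contains a wall point of some $f$, which must be mixed. By~\eqref{eq:dense} and Lemma~\ref{lem:lift}(b), it contains a point $(x,y)\in\Gamma$ with $P(\omega(x,y))\ne0$. Let $\tau$ be the cell containing $\omega(x,y)$. Then $x\in X_\tau$ and $y\in Y_\tau$, so $X\subseteq X_\tau$ and $Y\subseteq Y_\tau$. All edges between $X$ and $Y$ are thus covered by the recursive call for $\tau$.

We obtain
\[
s_E(n)\le CR^\beta\,s_E(\lfloor Cn/R\rfloor)+O_R(n).
\]
Choose $R>C$ with $R^\varepsilon\ge2C^{1+\beta+\varepsilon}$. The bound follows by induction on $n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

For $(a,s),(b,t)\in\R^r\times\R$, write
\[
\Delta\big((a,s),(b,t)\big)=a\cdot b+s+t.
\]
The relation $\Delta\ge0$ is the incidence relation between points and closed upper halfspaces in $\R^{r+1}$.

\subsection{Halfspaces in curved relations}

\begin{lemma}\label{lem:embed}
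If $r(E)\ge r\ge1$, then $\G(E)$ contains every incidence graph of points and upper halfspaces in $\R^{r+1}$.
\end{lemma}

\begin{proof}
After a slight shift of the halfspaces, we may assume that $\Delta\ne0$ on all pairs. Take a wall point $(x_0,y_0)$ of some $f$ at which the curvature form has rank at least $r$. Replacing $f$ by $-f$ if necessary, assume that $E$ lies on the side $f>0$. All derivatives below are taken at this point.

Choose $u_0,v_0$ with $f_x\cdot u_0=f_y\cdot v_0=1$. Choose $u_1,\dots,u_r$ orthogonal to $f_x$ and $v_1,\dots,v_r$ orthogonal to $f_y$ such that the matrix $(u_i^Tf_{xy}v_j)_{i,j\ge1}$ is the identity. Write $u(a)=\sum_{i\ge1}a_iu_i$ and $v(b)=\sum_{j\ge1}b_jv_j$. Map the point $(a,s)$ and the halfspace $(b,t)$ to
\begin{align*}
x&=x_0+\varepsilon u(a)+\varepsilon^2\big(s-\tfrac12u(a)^Tf_{xx}u(a)\big)u_0,\\
y&=y_0+\varepsilon v(b)+\varepsilon^2\big(t-\tfrac12v(b)^Tf_{yy}v(b)\big)v_0.
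\end{align*}
Both maps are injective, and Taylor's formula gives
\[
f(x,y)=\varepsilon^2(a\cdot b+s+t)+O(\varepsilon^3).
\]
For small $\varepsilon>0$, each of the finitely many pairs is close to $(x_0,y_0)$, and $f$ has the sign of $\Delta$ on it. The pairs are therefore stable, and define the given graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) implies (2) by Theorem~\ref{thm:flat}. Condition (2) implies (3) by Theorem~\ref{thm:CY}, and (3) clearly implies (4). If (5) fails, then $s_E(n)=\Omega(n^{4/3})$ by Theorem~\ref{thm:CY}, so (4) implies (5). Finally, (5) implies (1) by Lemma~\ref{lem:embed}.
\end{proof}

\subsection{Points and halfspaces}

We construct a graph with many \emph{critical} edges, on which $\Delta$ is barely nonnegative, such that every biclique contains few of them. We start with a continuous inequality. In its statement and proof, $|\cdot|$ applied to a set denotes Lebesgue measure.

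\begin{lemma}\label{lem:fourier}
For all bounded measurable sets $U,V\subset\R^{r+1}$,
\[
\big|(U\times V)\cap\{0\le\Delta<1\}\big|\le2^r\big|(U\times V)\cap\{\Delta<0\}\big|+(4\pi)^{r/2}\sqrt{|U||V|}.
\]
\end{lemma}

\begin{proof}
Let $\phi=\sum_{j=0}^r(-1)^j\binom rj\mathbf 1_{[-j,1-j)}$. Since $\phi\ge\mathbf 1_{[0,1)}-2^r\mathbf 1_{(-\infty,0)}$, it suffices to bound the integral of $\phi(\Delta)$ over $U\times V$. The function $\phi$ is an $r$th finite difference of $\mathbf 1_{[0,1)}$, so its Fourier transform satisfies
\[
|\hat\phi(\lambda)|\le|2\sin\pi\lambda|^r\le(4\pi|\lambda|)^{r/2}.
\]
Put $u_\lambda(a)=\int\mathbf 1_U(a,s)e^{2\pi i\lambda s}\,ds$, and define $v_\lambda(b)$ from $V$ in the same way. Parseval's identity in the last coordinate gives
\[
\int_{U\times V}\phi(\Delta)=\int_\R\hat\phi(\lambda)\iint e^{2\pi i\lambda\,a\cdot b}\,u_\lambda(a)v_\lambda(b)\,da\,db\,d\lambda .
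\]
By Plancherel's theorem in $\R^r$, the inner double integral has modulus at most $|\lambda|^{-r/2}\|u_\lambda\|_2\|v_\lambda\|_2$. Moreover, $\int\|u_\lambda\|_2^2\,d\lambda=|U|$ and $\int\|v_\lambda\|_2^2\,d\lambda=|V|$. The Cauchy--Schwarz inequality bounds the whole integral by $(4\pi)^{r/2}\sqrt{|U||V|}$.
\end{proof}

Now consider a finite bigraph with sides $\Omega_1,\Omega_2$, some of whose edges are called critical. For $U\subseteq\Omega_1$ and $V\subseteq\Omega_2$, let $c(U,V)$ be the number of critical edges in $U\times V$, and $\bar e(U,V)$ the number of non-edges. The bigraph is \defn{$(M,\lambda_1,\lambda_2)$-thin} if for all $U$ and $V$,
\[
c(U,V)\le M\,\bar e(U,V)+\lambda_1|U|+\lambda_2|V|.
\]
Sampling one side improves the coefficient of the other side.

\begin{lemma}\label{lem:sample}
Consider an $(M,\lambda_1,\lambda_2)$-thin bigraph with $M\ge1$, $\lambda_1,\lambda_2\ge0$, and at most $\nu\ge3$ vertices on each side. Let $L=\log_2\nu$. Let $A$ contain each vertex of $\Omega_1$ independently with probability $w$. With probability at least $1-2/\nu$, the bigraph induced on $(A,\Omega_2)$ is
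\[
\big(16M,\ \ 24\lambda_1+90ML,\ \ L(48w\lambda_2+540ML^2)\big)\text{-thin}.
\]
\end{lemma}

\begin{proof}
If $Z$ is binomial with mean $\mu$, then Markov's inequality for $2^Z$ and $2^{-Z}$ gives
\begin{equation}\label{eq:chernoff}
\Pr[Z\ge2\mu+z]\le2^{-z},\qquad\Pr[Z\le\mu/2-z]\le2^{-z}.
\end{equation}
For $V'\subseteq\Omega_2$, define
\[
S(V')=\{u\in\Omega_1:c(u,V')-4M\bar e(u,V')\ge30ML\}.
\]
This set is empty when $V'$ is. There are at most $\nu^j$ sets $V'$ of size $j$. By~\eqref{eq:chernoff} and a union bound, with probability at least $1-2/\nu$,
\begin{equation}\label{eq:container}
|A\cap S(V')|\le2w|S(V')|+2L|V'|\qquad\text{for all }V'\subseteq\Omega_2 .
\end{equation}
We show that this event implies the conclusion.

Fix $V\subseteq\Omega_2$. Put
\[
\gamma(u)=c(u,V)-16M\bar e(u,V),\qquad U_t=\{u\in\Omega_1:\gamma(u)>t\},\qquad t_0=24\lambda_1+90ML.
\]
The set $U_t$ is empty for $t\ge|V|$. For $t_0\le t<|V|$, form $V'$ by keeping each vertex of $V$ independently with probability $\kappa=90ML/t\le1$.

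Apply~\eqref{eq:chernoff} with $z=3L$ to $|V'|$, and to $c(u,V')$ and $\bar e(u,V')$ for all $u\in\Omega_1$. The total failure probability is at most $(4\nu+1)/\nu^3<1$. So there is a choice of $V'$ with $|V'|\le2\kappa|V|+3L\le3\kappa|V|$ such that for all $u\in\Omega_1$,
\[
\tfrac\kappa2\,\gamma(u)-15ML\ \le\ c(u,V')-4M\bar e(u,V')\ \le\ 2\kappa\big(c(u,V)-M\bar e(u,V)\big)+15ML.
\]
The left inequality gives $U_t\subseteq S(V')$. The right one shows that $c(u,V)-M\bar e(u,V)\ge t/12$ for every $u\in S(V')$. Thinness applied to $S(V')$ and $V$ then yields
\[
\tfrac t{12}|S(V')|\le\lambda_1|S(V')|+\lambda_2|V|.
\]
As $t\ge24\lambda_1$, we get $|S(V')|\le24\lambda_2|V|/t$. By~\eqref{eq:container},
\[
|A\cap U_t|\le(48w\lambda_2+540ML^2)\,|V|/t.
\]
Finally, for every $U\subseteq A$,
\[
\sum_{u\in U}\gamma(u)\le t_0|U|+\int_{t_0}^{\infty}|A\cap U_t|\,dt\le t_0|U|+L(48w\lambda_2+540ML^2)\,|V|.\qedhere
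\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halfspaces}]
Let $r=d-1$, and let $N$ be a large integer. Tile $[0,N)^r\times[-2rN^2,2rN^2)$ by half-open boxes with sides $1/(20rN)$ in the first $r$ directions and $1/20$ in the last. Each box has volume $w=\Theta(N^{-r})$. The set $\Omega$ of their lower corners has size $\nu=\Theta(N^{2r+2})$.

Consider the bigraph on two copies of $\Omega$ whose edges are the pairs with $\Delta\ge0$. Call an edge critical if $\Delta<1/2$. Moving two corners to arbitrary points of their boxes increases $\Delta$ by an amount between $0$ and $1/5$. So the product of the two boxes lies in $\{\Delta\ge0\}$ for an edge, and in $\{0\le\Delta<1\}$ for a critical edge. Applying Lemma~\ref{lem:fourier} to unions of boxes gives
\[
w^2c(U,V)\le2^rw^2\bar e(U,V)+(4\pi)^{r/2}w\sqrt{|U||V|}.
\]
The bigraph is therefore $(2^r,\lambda,\lambda)$-thin, where $\lambda=(4\pi)^{r/2}/w$.

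Sample a subset $A$ of the first side and then a subset $B$ of the second, keeping each vertex with probability $w$. Note that $w\lambda=O(1)$. By Lemma~\ref{lem:sample}, with high probability the bigraph on $(A,\Omega)$ is $(O(1),O(\lambda+\log N),O(\log^3N))$-thin. Apply the lemma again with the sides exchanged. With high probability, the bigraph on $(A,B)$ is $(O(1),O(\log^3N),O(\log^3N))$-thin. A biclique has no non-edges, so a biclique with $k$ vertices contains $O(k\log^3N)$ critical edges.

It remains to count. With high probability $|A|,|B|=\Theta(w\nu)=\Theta(N^{r+2})$, and $\Omega(N^{r+2})$ points $(a,s)\in A$ satisfy $-rN^2\le s<0$. For every grid point with $s$ in this range and every grid value of $b$, there is a grid value of $t$ that makes the pair critical. Such a point thus has $\Omega(\nu/N^2)$ critical neighbors in the grid. By~\eqref{eq:chernoff} and a union bound, with high probability each of them has $\Omega(w\nu/N^2)=\Omega(N^r)$ critical neighbors in $B$.

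Hence there are $\Omega(N^{2r+2})$ critical edges between $A$ and $B$, and every cover has size $\Omega(N^{2r+2}/\log^3N)$. Choosing $N=\Theta(n^{1/(r+2)})$ proves the theorem.
\end{proof}

Theorem~\ref{thm:exponent} now follows from Theorem~\ref{thm:upper}, Lemma~\ref{lem:embed}, and Theorem~\ref{thm:halfspaces} with $d=r+1$.

\subsection{Intersection graphs and ordered graphs}\label{sec:applications}

Let $E$ be a symmetric relation on $\R^d$, and consider the graphs it defines on finite sets in which all pairs of distinct points are stable. The bounds of Theorems~\ref{thm:main} and~\ref{thm:exponent} hold for these graphs as well.
\begin{itemize}
\item If $r(E)=0$, the proof of Theorem~\ref{thm:flat} applies when each vertex records the data of both sides, so the graphs are semilinear.
\item For the upper bound when $r(E)\ge1$, split the vertex set into two halves, cover the bigraph between them, and recurse on each half.
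\item For the lower bounds, perturb $A\cup B$ so that all pairs are stable. Each biclique of the resulting graph gives at most two bicliques between $A$ and $B$, of no larger total size.
\end{itemize}

\begin{corollary}
For every fixed $d\ge2$, the worst-case size of a smallest biclique cover of an intersection graph of $n$ unit balls in $\R^d$ is $n^{2d/(d+1)+o(1)}$.
\end{corollary}

\begin{proof}
The essential polynomial is $f=|x-y|^2-4$, and $f_{xy}=-2I$. The curvature form is a multiple of the inner product on the hyperplane orthogonal to $x-y$, so it has rank $d-1$. Apply Theorems~\ref{thm:exponent} and~\ref{thm:Do}.
\end{proof}

Cardinal and Yuditsky~\cite{CY25} suggest that their lower bound for unit disks should extend to translates of smooth strictly convex bodies. For semialgebraic bodies we obtain a characterization in every dimension.

\begin{corollary}
Let $K\subset\R^d$ be a semialgebraic convex body. If $K$ is a polytope, the intersection graphs of its translates have biclique covers of size $O(n\polylog n)$. Otherwise some of them need size $\Omega(n^{4/3})$.
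\end{corollary}

\begin{proof}
The relation is $x-y\in K-K$. Contracting the set of translation vectors slightly makes all pairs stable and does not change the graph. Up to a nonzero factor, the curvature form is the second fundamental form of the boundary of $K-K$ at $x-y$. The rank is thus zero exactly when this semialgebraic boundary lies in finitely many hyperplanes, that is, when $K-K$ is a polytope. This holds if and only if $K$ is a polytope, since a Minkowski summand of a polytope is a polytope.
\end{proof}

They also ask whether small covers exist for the ordered graphs in which, for all $i<j<k<\ell$, the edges $ik$ and $j\ell$ force at least one of the edges $jk$ and $i\ell$. The same obstruction shows that near-linear covers do not.

\begin{observation}
Some ordered graphs with this property need biclique covers of size $\Omega(n^{4/3})$.
\end{observation}

\begin{proof}
Take an incidence graph of points and upper halfplanes. List the points $(a,s)$ by increasing $a$, followed by the halfplanes $(b,t)$ by decreasing $b$. If $i<j<k<\ell$ and both $ik$ and $j\ell$ are edges, then $i,j$ are points and $k,\ell$ are halfplanes. We have
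\[
\Delta_{i\ell}+\Delta_{jk}=\Delta_{ik}+\Delta_{j\ell}+(a_j-a_i)(b_k-b_\ell)\ge0,
\]
so $i\ell$ or $jk$ is an edge. Apply Theorem~\ref{thm:CY}.
\end{proof}

\section{Open questions}

The two exponents of Theorem~\ref{thm:exponent} differ for every $r\ge1$. We conjecture that the lower one is correct, so that $s_E(n)=n^{2-2/(r+2)+o(1)}$ for every relation of curvature rank $r$. The results above establish this for $r=0$ and for $p=q=r+1$. The case $r=1$ is closely tied to cutting curves into pseudo-segments, on which there has been recent progress~\cite{Cut26}. A natural next case is that of points and algebraic surfaces of bounded degree in $\R^3$, where the conjectured exponent is $3/2$.

Our classification says nothing about relations given by an equation such as $f(x,y)=0$ with $\rho(f)\ge1$, since their graphs in general position have no edges. Can the graphs defined by such an equation on arbitrary point sets always have near-linear covers, for some $f$? This includes the analogue of the unit distance problem for every algebraic curve, and seems to call for arithmetic methods.

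Finally, can the factor $\log^3n$ be removed from Theorem~\ref{thm:halfspaces}, and does the upper bound of Theorem~\ref{thm:exponent} hold for biclique partitions?

\end{document}
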